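\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\fin}{\hfill$\square$\medskip}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\title{A Gaussian decomposition for the shift and the law of iterated logarithm beyond the Maxwell--Woodroofe condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

When a centred function $f$ is integrated by the shift method, the error after $n$ steps is $S_nf/n$, where $S_nf=f+f\circ\tau+\cdots+f\circ\tau^{n-1}$. We show that, for a large class of integrands, $f$ is the sum of a function whose shifts are independent and Gaussian and of a remainder which is negligible even in square variation. We then give sharp criteria for belonging to this class.

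Bouleau \cite[Theorem 3]{Bo} treats the Gordin class. There $f$ is a martingale difference $d$ plus an $L^2$ coboundary, and
$$\limsup_n\frac{|S_nf|}{\sqrt{2n\log\log n}}=\|d\|_2\qquad\mbox{a.s.}$$
After the work of Wu \cite{Wu} and of Zhao and Woodroofe \cite{ZW}, Cuny proved this law of iterated logarithm (LIL) under the condition of Hannan \cite{Ha,C1} and under that of Maxwell and Woodroofe \cite{MW,C2}. Using a theorem of Berger \cite{Be}, he also obtained Strassen's invariance principle: on some other probability space, $S_nf$ is within $o(\sqrt{n\log\log n})$ of a Gaussian random walk. That statement controls the uniform distance only, and it does not provide a jointly stationary coupling. We strengthen the conclusion and weaken the hypothesis.

The paper is arranged as follows.

\medskip
I. Gaussian decomposition and iterated logarithm

II. Criteria of membership for the extended class

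\hspace{0.5cm}1. Summable projections

\hspace{0.5cm}2. Beyond the Maxwell--Woodroofe condition

\hspace{0.5cm}3. Sharpness on the infinite torus

\hspace{0.5cm}4. The Wiener space
\medskip

In part I we define a class $\G^*$ containing the Gordin class. For a shift with non-atomic marginal, Theorem \ref{main} associates linearly with each $f\in\G^*$ a function $g$ \emph{on the same space}. The $g\circ\tau^n$ are independent and Gaussian, and almost surely
$$\max_{0=n_0<\cdots<n_p=n}\ \sum_i\big(S_{n_{i+1}}(f-g)-S_{n_i}(f-g)\big)^2=o(n\log\log n).$$
The same holds for any ergodic system once an independent noise is adjoined. To our knowledge, both the stationarity of the coupling and the norm are new, already for martingales. Since the coupling commutes with $\tau$, it can be read backwards in time. This gives Strassen's principle for reverse martingales in 2-smooth Banach spaces, which is left open in \cite[Remark 2.7]{C1} from dimension two on.

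In part II we show that $\G^*$ contains the Hannan and Maxwell--Woodroofe classes and is strictly larger than their sum. Suppose that the natural approximating martingale differences converge dominatedly, as they do under the Maxwell--Woodroofe condition. Theorem \ref{crit} and Proposition \ref{sharpB} then determine, for every $q\in[2,\infty[$, which regular growth rates of $\|\E(S_nf|\F_0)\|_q$ imply the LIL. For $q>2$ the rate $\sqrt n/(\log n)^{1/q}$ suffices, whereas the Maxwell--Woodroofe condition already fails at $\sqrt n/\log n$. Dominated convergence cannot be replaced by convergence in $L^2$ (Proposition \ref{sharpA}).

\section{Gaussian decomposition and iterated logarithm}

Let $\tau$ be an ergodic automorphism of a Lebesgue space $(\Omega,\mathcal A,\PP)$, and let $\F_n=\tau^{-n}\F_0$ be an increasing filtration. The shift of \cite{Bo} is the case of i.i.d.\ coordinates $X_n$, with $X_n\circ\tau=X_{n-1}$ and $\F_n=\sigma(X_k,\,k\ge-n)$. We write $\|\cdot\|$ for the $L^2$ norm and
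$$\M=\{d\in L^2(\F_0):\ \E(d|\F_{-1})=0\}.$$
In this part $C$ denotes absolute constants.

For a finite interval $I$ of $\Z$ put $S_If=\sum_{i\in I}f\circ\tau^i$. Let
$$\ell(x)=\log\log\max(x,e^e),\qquad\phi(n)=\sqrt{2n\ell(n)},\qquad\Lambda(f)=\limsup_n\frac{|S_nf|}{\phi(n)}.$$
By ergodicity $\Lambda(f)$ is a constant in $[0,\infty]$. The martingale LIL \cite{St}, together with $h\circ\tau^n=o(\sqrt n)$ for $h\in L^2$, gives
\begin{equation}\label{gordin}
\Lambda(f)=\|d\|=\lim_n\frac{\|S_nf\|}{\sqrt n}\qquad\mbox{if }f=d+h\circ\tau^{-1}-h,\ d\in\M,\ h\in L^2.
\end{equation}

If $F\ge0$ is a function of intervals, $\Pi_n\{F(I)\}$ denotes the maximum of $\sum_{I\in\pi}F(I)$ over all families $\pi$ of disjoint intervals of $[0,n[$. The square variation is the seminorm
$$V_n(f)=\big(\Pi_n\{(S_If)^2\}\big)^{1/2}\ \ge\ \max_{k\le n}|S_kf|.$$
We study it through a large-scale form of Taylor's gauge \cite{Tay},
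$$\psi(x)=\int_1^{\max(|x|,1)}\frac{u}{\ell(u)}\,du .$$
This function is even, convex, zero on $[-1,1]$ and superadditive on $\R_+$. It satisfies $\psi(x)\le x^2/\ell(|x|)$, and $\psi(x)\sim x^2/(2\ell(|x|))$ at infinity. Hence $\Lambda(f)^2=\limsup\psi(S_nf)/n$. Separating the cases $x^2\le m$ and $x^2>m$, we also have
\begin{equation}\label{psi}
\psi(x)\le m+2x^2/\ell(m)\qquad(m\ge1).
\end{equation}
Put
$$\gamma(f)=\sup_n\frac1n\E\,\Pi_n\{\psi(S_If)\},\qquad N(f)=\inf\{t>0:\gamma(f/t)\le1\}.$$
By superadditivity in $n$, the supremum is a limit. Convexity and the bound $\psi(2x)\le C(\psi(x)+1)$ show that $N(f)$ and $\gamma(f)$ are finite together. Convexity and Fatou's lemma give
\begin{equation}\label{sub}
N\Big(\sum_kf_k\Big)\le\sum_kN(f_k)
\end{equation}
for every series converging in probability.

The first lemma is a form of Kingman's decomposition \cite{Ki}. We recall its proof by Koml\'os' theorem.

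\begin{lemma}\label{king}
Suppose that $F\ge0$, $F(I+1)=F(I)\circ\tau$, and $\E\,\Pi_n\{F(I)\}\le cn$ for all $n$. Then there is $w\ge0$ with $\E w\le c$ such that, almost surely, $F(I)\le S_Iw$ for all $I$. In particular $\Lambda\le N$.
\end{lemma}

\pf Write $\Pi_n=\Pi_n\{F(I)\}$ and $\Pi_0=0$. Let $u_j=\Pi_j-\Pi_{j-1}\circ\tau\ge0$ and $w_m=(u_1+\cdots+u_m)/m$, so that $\E w_m\le c$. For $j\ge n$,
$$\sum_{i<n}u_{j-i}\circ\tau^i=\Pi_j-\Pi_{j-n}\circ\tau^n\ge\Pi_n .$$
Summing over $n\le j\le m$ gives $S_nw_m\ge(1-n/m)\Pi_n$. By \cite{Ko}, the Ces\`aro means of a subsequence of $(w_m)$ converge almost surely, and their limit $w$ has the required properties. The last assertion follows from Birkhoff's theorem.\fin

We call $f$ {\bf negligible} if $N(f)<\infty$ and $\Lambda(f)=0$. Negligible functions form a vector space.

\begin{lemma}\label{negl}
A function $f$ is negligible if and only if, for every $\eps>0$, there are a constant $L\ge0$ and a function $w\ge0$ with $\E w\le\eps$ such that, almost surely,
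\begin{equation}\label{path}
\psi(S_If)\le L+S_Iw\qquad\mbox{for every interval }I\subset\Z .
\end{equation}
In that case $f$ is also negligible for $\tau^{-1}$, and $V_n(f)=o(\phi(n))$ a.s.
\end{lemma}

\pf The condition is clearly sufficient. Conversely, let $f$ be negligible and $\delta>0$. For some $K$ the event
$$G=\{|S_nf|\le\delta\phi(n)+K\mbox{ for all }n\}$$
has positive probability. By Birkhoff's theorem, almost surely, for all large $m$ there is $a\in[m,2m]$ with $\tau^{-a}\omega\in G$. An interval $I\ni0$ of length $m$ lies in $[-a,-a+3m[$, so $|S_If|\le2\delta\phi(3m)+2K$. Since $\delta$ is arbitrary, $\psi(S_If)/|I|\to0$ a.s.\ as $|I|\to\infty$ with $0\in I$.

Call $I$ bad if $\psi(S_If)>L+\eps|I|/2$. Let $B_L$ be the event that $0$ lies in a bad interval. By the above, $\PP(B_L)\to0$ as $L\to\infty$. Lemma \ref{king} gives $w_0\in L^1$ with $\psi(S_If)\le S_Iw_0$ for all $I$, and for bad $I$ we have $S_Iw_0=S_I(w_01_{B_L})$. So (\ref{path}) holds with $w=\eps/2+w_01_{B_L}$, and $\E w\le\eps$ for large $L$.

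Condition (\ref{path}) is invariant under time reversal. It implies that, almost surely for large $n$, $|S_If|\le n$ for all $I\subset[0,n[$. There is a constant $K_L$ with $x^2\le3\ell(|x|)(\psi(x)-L)^++K_L$ for all $x$. Thus $V_n(f)^2\le3\ell(n)S_nw+K_Ln$ for large $n$, and $\limsup V_n(f)^2/\phi(n)^2\le3\eps/2$.\fin

The next estimate is auxiliary. It combines L\'epingle's stopping times \cite{Le} with the splitting into good and bad intervals used in \cite{Tay,LL}.

\begin{lemma}\label{mart}
Let $(\Delta_i)_{0\le i<n}$ be martingale differences for a filtration $(\mathcal B_i)$, with $\Sigma=\sum\|\Delta_i\|^2<\infty$. Put
$$M_I=\sum_{i\in I}\Delta_i,\qquad A_I=\sum_{i\in I}\big(\Delta_i^2+\E(\Delta_i^2|\mathcal B_{i-1})\big).$$
There is an absolute constant $c$ such that, for all $u\ge0$,
$$\E\,\Pi_n\big\{(\psi(M_I)-cA_I)^+1_{\{|M_I|\ge2^u\}}\big\}\le\frac{C\,\Sigma}{(1+u)^2}.$$
In particular $\E\,\Pi_n\{\psi(M_I)\}\le C\Sigma$, and $N(f)\le C\|f\|$ whenever $(f\circ\tau^n)$ is a martingale difference sequence for some filtration.
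\end{lemma}

\pf Fix $j\ge0$, $x=2^j$ and $y=y_j=4^j/(96\log(j+2))$, so that $\sqrt y\le x/4$. Let $\nu_j$ be the largest number of disjoint intervals with $|M_I|\ge x$ and $A_I\le y$. Write $M_t=M_{[0,t[}$, $\theta_0=0$ and
$$\theta_{p+1}=\inf\{t>\theta_p:|M_t-M_{\theta_p}|\ge x/4\}.$$
By orthogonality, the expected number of $p\ge1$ with $\theta_p\le n$ is at most $16\Sigma/x^2$.

Let $[s,t[$ be one of the intervals counted by $\nu_j$, and let $p$ be the first index with $\theta_p>s$. On $[\theta_{p-1},\theta_p[$ the martingale oscillates by less than $x/2$. So $\theta_p\le t$ and $|M_{\theta_p}-M_s|\le x/2+\sqrt y$. Hence
\begin{equation}\label{event}
|M_t-M_{\theta_p}|\ge x/4\quad\mbox{and}\quad A_{[\theta_p,t[}\le y .
\end{equation}
Disjoint intervals give distinct indices $p$.

As in \cite{BT}, the inequality $e^{v-v^2/2}\le1+v+v^2/2$ shows that $\exp(\lambda M_t-\lambda^2A_{[0,t[}/2)$ is a supermartingale. Apply the maximal inequality with $\lambda=\pm x/(4y)$. Given the past at $\theta_p$, the probability that (\ref{event}) holds for some $t$ is at most $2e^{-x^2/(32y)}=2(j+2)^{-3}$. Therefore
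$$\E\nu_j\le32\,\Sigma\,4^{-j}(j+2)^{-3}.$$

Choose $c$ with $\psi(2^{j+1})\le cy_j$ for all $j$. If $2^j\le|M_I|<2^{j+1}$, then $(\psi(M_I)-cA_I)^+$ is at most $4^{j+1}$, and it vanishes unless $A_I\le y_j$. It remains to sum $4^{j+1}\E\nu_j$ over $j\ge\lfloor u\rfloor$.\fin

We define {\bf the extended class} $\G^*$ as the set of functions $f$ such that $f-d$ is negligible for some $d\in\M$. By (\ref{gordin}) this $d$ is unique, and we call it the martingale part of $f$. Since $\E V_n(h\circ\tau^{-1}-h)^2\le4n\|h\|^2$, the centred functions of the Gordin class belong to $\G^*$.

We say that the system {\bf has a noise} if it is the product of an ergodic system $(\Omega',(\F'_n))$, possibly trivial, and of an array $(U_n^j)_{n\in\Z,\,j\ge1}$ of independent uniform variables, with
$$U^j_n\circ\tau=U^j_{n+1},\qquad\F_n=\F_n'\vee\sigma(U_i^j,\ i\le n,\ j\ge1).$$
A shift with non-atomic marginal has a noise, because each coordinate can be identified with a sequence of independent uniform variables. Any other system acquires one by taking a product.

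Let $\mathcal A_j$ and $\F_{n,j}$ be defined as $\mathcal A$ and $\F_n$, but with only the rows $1,\ldots,j$ of the array. A map $z:\Omega\to\R^r$ is {\bf admissible} if, for some $j,\rho\ge1$, it is $\F_{\rho,j}$-measurable and $(z\circ\tau^n)_{n\ge0}$ is an i.i.d.\ standard Gaussian sequence independent of $\F_{-\rho}$. Each coordinate of $z$ is then a finite sum of shifts of elements of $\M$. So (\ref{gordin}) applies to $e-z_i$ for every $e\in\M$.

The following lemma improves a stationary coupling while moving it only a little. Block sums are matched as in \cite{BP}, and the iteration is modelled on Ornstein's method \cite{Or}. The essential point is that the sum over a block can be changed at a Euclidean cost which does not depend on the length of the block.

\begin{lemma}\label{step}
Suppose that the system has a noise. Let $e_1,\ldots,e_r\in\M$ be orthonormal and $\mathcal A_j$-measurable for some $j$. Let $z:\Omega\to\R^r$ be admissible and $0<\delta<1$. Then there is an admissible $z'$ such that, for each $i\le r$,
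$$\|z_i'-z_i\|\le3\delta,\qquad\Lambda(e_i-z_i')\le3\delta,\qquad N(z_i'-z_i)\le C\big(\Lambda(e_i-z_i)+\delta\big).$$
\end{lemma}

\pf Fix $j$ and $\rho$ suitable for both $z$ and $e=(e_1,\ldots,e_r)$. The integer $m$ will be taken large.

a) {\it One block.} For $y\in(\R^r)^m$ put $\bar y=m^{-1/2}\sum_ny_n$. Let
$$Z=(z\circ\tau^n)_{0\le n<m},\qquad\xi=m^{-1/2}S_me,\qquad\HH=\F_{-\rho,j}.$$
Split $U_0^{j+1}$ into three independent uniform variables $U',U'',U'''$. We use three known facts, in which $W_2$ is the quadratic Wasserstein distance.
\begin{itemize}
\item For $d\in\M$, $\E(\exp(iS_md/\sqrt m)|\F_{-1})\to\exp(-\|d\|^2/2)$ in $L^1$ (the conditional central limit theorem, see \cite{DM}).
\item In every dimension, a law with relative entropy $H$ with respect to the standard Gaussian law is at $W_2$ distance at most $\sqrt{2H}$ from it \cite{Tal}.
\item Optimal couplings can be chosen measurably in a parameter \cite[Corollary 5.22]{Vi}.
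\end{itemize}

By the ergodic theorem, $\E(|\xi|^2|\HH)=\E(m^{-1}S_m|e|^2\,|\HH)\to r$ in $L^1$. Together with the first fact, this shows that the $W_2$ distance between the law of $\xi$ given $\HH$ and the standard Gaussian law tends to $0$ in probability. Its square is at most $2\E(|\xi|^2|\HH)+2r$, so it tends to $0$ in $L^2$. For large $m$ we can thus use $U'$ to build a standard Gaussian vector $\zeta$, independent of $\HH$, with $\|\xi-\zeta\|\le\delta/2$.

Partition $\R^r$ into finitely many cells of positive Gaussian measure, and let $\kappa$ be the cell containing $\zeta$. Using $\kappa$ and $U''$ only, draw $\zeta'$ from the Gaussian law conditioned on $\kappa$. Then $\|\zeta-\zeta'\|^2=2\|\zeta-\E(\zeta|\kappa)\|^2$. We fix the partition, depending only on $r$ and $\delta$, so that $\|\zeta-\zeta'\|\le\delta/2$. Let $p$ be the smallest measure of a cell.

Each of $Z$ and $\kappa$ is independent of $\HH$. So the law of $Z$ given $(\HH,\kappa)$ has density at most $1/p$ with respect to the standard Gaussian law. By the second fact, we can use $U'''$ to build a standard Gaussian $Y\in(\R^r)^m$, independent of $(\HH,\kappa)$, with $\E|Y-Z|^2\le2\log(1/p)$. Then $Y$, $\zeta'$ and $\HH$ are independent. Put
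$$Z'_n=Y_n+m^{-1/2}(\zeta'-\bar Y).$$
The vector $Z'$ is standard Gaussian and independent of $\HH$, and
\begin{equation}\label{block}
\bar Z'=\zeta',\qquad\|\xi-\zeta'\|\le\delta,\qquad\E|Z'-Z|^2\le K:=4\log(1/p)+4r .
\end{equation}
The constant $K$ does not depend on $m$.

b) {\it Stationary arrangement of the blocks.} For large $m$ there is an event $B$, depending on finitely many variables of row $j+2$, such that $m\PP(B)\ge1-\delta^2$ and the sets $\tau^{-i}B$, $0\le i<m+2\rho$, are disjoint. To obtain it, take the base of a Rohlin tower for that row, approximate it by a cylinder set, and remove the overlaps.

Let $R=\{a:\tau^a\omega\in B\}$, and call $[a,a+m[$, $a\in R$, the blocks. Define $z'$ by
$$z'\circ\tau^n=Z'_{n-a}\circ\tau^a\qquad\mbox{if }a\in R\mbox{ and }a\le n<a+m .$$
Outside the blocks, let $z'\circ\tau^n$ be a fixed function of $U_n^{j+3}$ with standard Gaussian law.

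Let $\mathcal R$ be generated by row $j+2$, and let $\mathcal B_n$ be generated by $\F_n$ and the rows $j+2$ and $j+3$. The $\sigma$-field $\mathcal B_{-\rho}$ is generated by $\HH$ and by variables jointly independent of $\mathcal A_j\vee\sigma(U_0^{j+1})$. Hence $Z'$ is independent of $\mathcal B_{-\rho}$, and $\xi$ and $\bar Z$ are centred given $\mathcal B_{-\rho}$. All three are $\mathcal B_{m+\rho}$-measurable.

The points of $R$ are at least $m+2\rho$ apart. By successive conditioning, given $\mathcal B_{-m-\rho}$, the blocks meeting $[0,\infty[$ carry independent standard Gaussian vectors. Integrating over row $j+3$, we see that $(z'\circ\tau^n)_{n\ge0}$ is i.i.d.\ standard Gaussian given $\F_{-m-\rho}\vee\mathcal R$. Also $z'$ is $\F_{\rho',j+3}$-measurable for some $\rho'$. So $z'$ is admissible.

c) {\it Estimates.} Fix a coordinate and drop its index. Let $\chi$ be the indicator that $0$ lies in no block, so that $\E\chi\le\delta^2$. For $u=e,z,z'$, the sequence $(u\circ\tau^n)$ is, given $\mathcal R$, a martingale difference sequence with unit variances for its own filtration. Hence
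\begin{equation}\label{gaps}
\|\chi u\|\le\delta,\qquad\|S_n(\chi u)\|\le\delta\sqrt n,\qquad N(\chi u)\le C\delta .
\end{equation}
Let $v=(1-\chi)(z'-z)$. Then $\|v\|^2\le K/m$, which gives the first assertion for large $m$.

The sums of $e-z'$ and of $v$ over the block starting at $a$ are
$$\sqrt m\,(\xi-\zeta')\circ\tau^a\qquad\mbox{and}\qquad\sqrt m\,(\zeta'-\bar Z)\circ\tau^a .$$
Given $\mathcal R$, both form martingale difference sequences along $R$. At most $n/m$ blocks lie in $[0,n[$, and at most two others meet it. By (\ref{block}) and (\ref{gaps}), $\limsup\|S_n(e-z')\|/\sqrt n\le3\delta$. The second assertion now follows from (\ref{gordin}).

Again by (\ref{gordin}), for large $m$ we have $\|\zeta'-\bar Z\|\le b:=\Lambda(e-z)+2\delta$. Split each $S_Iv$ into the sum over the blocks contained in $I$ and at most two sums over pieces of blocks, and use the convexity of $\psi$. The whole blocks are handled by Lemma \ref{mart}, given $\mathcal R$. For disjoint intervals, the absolute values of the sums over the pieces of the block at $a$ add up to at most $\sqrt m\,|Z'-Z|\circ\tau^a$. Since $\psi$ is superadditive, we get
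$$\gamma(v/t)\le\frac{Cb^2}{t^2}+\frac1m\E\,\psi\Big(\frac{3\sqrt m\,|Z'-Z|}t\Big)\le\frac{Cb^2}{t^2}+\frac1{\sqrt m}+\frac{18K}{t^2\ell(\sqrt m)},$$
the last step by (\ref{psi}). Take $t=b\sqrt{2C}$, and then $m$ large. This gives $N(v)\le t$, and (\ref{gaps}) yields the third assertion.\fin

\begin{theorem}\label{main}
a) Suppose that the system has a noise, for instance that it is a shift with non-atomic marginal. There is a linear isometry $\Gamma:\M\to L^2(\Omega)$ with the following two properties.

The variables $(\Gamma d)\circ\tau^n$, $d\in\M$, $n\in\Z$, are centred and jointly Gaussian, and the families attached to different $n$ are independent.

For every $f\in\G^*$ with martingale part $d$, the function $f-\Gamma d$ is negligible. In particular, for $\tau$ and for $\tau^{-1}$,
$$V_n(f-\Gamma d)=o\big(\sqrt{n\log\log n}\big)\qquad\mbox{a.s.}$$

b) With or without a noise, every $f\in\G^*$ satisfies almost surely
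$$\limsup_n\frac{|S_nf|}{\sqrt{2n\log\log n}}=\lim_n\frac{V_n(f)}{\sqrt{2n\log\log n}}=\|d\|.$$
\end{theorem}

\pf a) If $d\in\M$, then $\E(d|\mathcal A_j)$ belongs to $\M$ and tends to $d$. So $\M$ has an orthonormal basis $(e_i)_{i\ge1}$ in which each element is measurable for some $\mathcal A_j$.

We construct admissible maps $z^{(r)}:\Omega\to\R^r$ with $\Lambda(e_i-z_i^{(r)})\le3\cdot2^{-r}$ for $i\le r$, starting from the empty vector. Given $z^{(r)}$, append a Gaussian coordinate made from an unused row, and apply Lemma \ref{step} with $\delta=2^{-r-1}$. For $i\le r$ this gives
$$\|z_i^{(r+1)}-z_i^{(r)}\|+N(z_i^{(r+1)}-z_i^{(r)})\le C2^{-r}.$$
Hence $z_i^{(r)}$ converges in $L^2$ to some $z_i$, and the variables $z_i\circ\tau^n$, $i\ge1$, $n\in\Z$, are i.i.d.\ standard Gaussian. By (\ref{sub}) and Lemma \ref{king},
$$\Lambda(e_i-z_i)\le\Lambda(e_i-z_i^{(r)})+N(z_i^{(r)}-z_i)\le C2^{-r},$$
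so $\Lambda(e_i-z_i)=0$.

Define $\Gamma$ by $\Gamma e_i=z_i$. If $d\in\M$ and $d'$ is a finite combination of the $e_i$, Lemmas \ref{king} and \ref{mart} give
$$\Lambda(d-\Gamma d)\le N(d-d')+N(\Gamma(d-d'))\le C\|d-d'\|.$$
Thus $\Lambda(d-\Gamma d)=0$. Also $N(d-\Gamma d)\le C\|d\|$. So $d-\Gamma d$ is negligible, and therefore so is $f-\Gamma d$. Lemma \ref{negl} gives the bound on $V_n$.

b) The value of the upper limit follows from (\ref{gordin}). For $V_n$ we may adjoin a noise. A.\ and M.\ Lewko \cite[Theorem 1]{LL} proved that $V_n/\phi(n)\to\sigma$ a.s.\ for centred i.i.d.\ variables with variance $\sigma^2$ and a finite moment of some order greater than $2$. Apply this to $\Gamma d$, and use a) and the triangle inequality.\fin

\noindent{\bf Remark}. The theorem cannot be improved in the following respects.

(i) The rate is optimal even for i.i.d.\ variables, the uniform distance and arbitrary couplings \cite{Ma}.

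(ii) The square variation cannot be replaced by the $p$-variation with $p<2$. Unless $f=\Gamma d$, the intervals of length one already give at least the order $n^{1/p}$.

(iii) A non-degenerate i.i.d.\ Gaussian sequence has infinite entropy. So the shift of binary digits, for example, has to be enlarged.

(iv) If $f-g$ is negligible and $(g\circ\tau^n)$ is i.i.d.\ centred Gaussian, then $f\in\G^*$ for the filtration of that sequence. The hypothesis is thus necessary, up to the choice of the filtration.

\medskip
We now answer the question of \cite[Remark 2.7]{C1}.

\begin{corollary}
Let $(D_n)_{n\ge0}$ be a stationary ergodic sequence of square integrable reverse martingale differences in a separable 2-smooth Banach space. It admits a stationary coupling with an i.i.d.\ centred Gaussian sequence $(Y_n)$ of the same covariance such that $|\sum_{i<n}(D_i-Y_i)|=o(\phi(n))$ a.s.
\end{corollary}

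\pf Extend the sequence to $\Z$, write $D_n=D\circ\tau^{-n}$ with $\F_0=\sigma(D_n,\,n\ge0)$, and adjoin a noise. Since $\E(D|\F_{-1})=0$, the vector $D$ is an $L^2$ limit of finite sums $D'=\sum x_id_i$, with vectors $x_i$ and $d_i\in\M$.

The Gaussian vector $\Gamma D'=\sum x_i\Gamma d_i$ has the covariance of $D'$. The space has type 2, so $\|\Gamma D'\|\le K\|D'\|$ with $K$ depending only on the space \cite[Proposition 9.24]{LT}. This defines $\Gamma D$ by continuity. Put $Y_n=(\Gamma D)\circ\tau^{-n}$.

By \cite[Theorem 2.3]{C1}, stationary ergodic reverse martingale differences $\Delta_i$ in such a space satisfy $\limsup|\sum_{i<n}\Delta_i|/\phi(n)\le\|\Delta_0\|$. Apply this to $D-D'$ and to $\Gamma(D-D')$, and apply Theorem \ref{main} for $\tau^{-1}$ to each $d_i$. We obtain
$$\limsup_n\frac{|\sum_{i<n}(D_i-Y_i)|}{\phi(n)}\le(1+K)\|D-D'\|,$$
which is arbitrarily small.\fin

\section{Criteria of membership for the extended class}

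\subsection{Summable projections}

We begin with Hannan's condition, for functions which need not be adapted.

\begin{proposition}\label{han}
If $f=\sum_{k\in\Z}e_k\circ\tau^k$ with $e_k\in\M$ and $\sum\|e_k\|<\infty$, then $f\in\G^*$, with martingale part $d=\sum e_k$.
\end{proposition}

\pf By (\ref{sub}) and Lemma \ref{mart}, $N(f-d)<\infty$. Each $e_k\circ\tau^k-e_k$ is an $L^2$ coboundary. Hence $\Lambda(f-d)\le C\sum_{|k|>K}\|e_k\|$ for every $K$.\fin

\noindent{\bf Remark}. On the shift, a centred function $f_k$ of $k+1$ consecutive coordinates is a sum of $k+1$ orthogonal shifts of elements of $\M$. So if $\sum\sqrt{k+1}\,\|f_k\|<\infty$, then $\sum f_k\in\G^*$ and $\Lambda(\sum f_k)\le\sum\sqrt{k+1}\,\|f_k\|$. This is the inequality asked for after Lemma 7 of \cite{Bo}. It also follows from \cite{C1}.

\subsection{Beyond the Maxwell--Woodroofe condition}

Let $2\le q<\infty$ and $f\in L^q(\F_0)$. Constants may now depend on $q$. With the Perron--Frobenius operator $Tu=\E(u\circ\tau|\F_0)$, put
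$$G_n=\sum_{i<n}T^if=\E(S_nf|\F_0),\qquad\eps_k=2^{-k/2}\|G_{2^k}\|_q .$$
For $q=2$, Gordin's condition is $\sup\|G_n\|<\infty$, and the Maxwell--Woodroofe condition is $\sum\eps_k<\infty$. As in \cite{MW} we use the resolvent. For $k\ge0$ let
$$s_k=1-2^{-k},\qquad g_k=\sum_{i\ge0}s_k^iT^if,\qquad d_k=g_k-\E(g_k|\F_{-1})\in\M .$$
Consider the conditions
\begin{align*}
&({\rm A})&&\sup_k|d_k|\in L^2,\mbox{ and $d_k$ converges a.s.\ to some $d$};\\
&({\rm B}_2)&&\sum_{k\ge2}\frac{(\eps_0+\cdots+\eps_k)^2}{k\log^2k}<\infty\qquad(q=2);\\
&({\rm B}_q)&&\sum_{k\ge2}\frac{\eps_k^q}{(\log k)^{q/2}}<\infty\qquad(q>2).
\end{align*}
If $f=\sum_{i\ge0}a_i\,\xi\circ\tau^{-i}$ with $\xi\in\M$, then $d_k=(\sum a_is_k^i)\xi$, so (A) holds as soon as $\sum a_i$ converges. By Minkowski's inequality, $({\rm B}_2)$ holds if $\sum\eps_k/\sqrt{\log k}<\infty$. A series of the shape $({\rm B}_q)$ appears in \cite{Wu}, for the tails of Hannan's series.

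\begin{theorem}\label{crit}
Under {\rm(A)} and $({\rm B}_q)$, $f$ belongs to $\G^*$, with martingale part $d$. If moreover $\eps_k\to0$, then $\|S_nf\|/\sqrt n\to\|d\|$. The Maxwell--Woodroofe condition implies all these hypotheses with $q=2$.
\end{theorem}

\pf The argument uses dyadic chaining, in the spirit of \cite{PU,C2}.

a) {\it The resolvent.} The sequence $\|G_n\|_q$ is subadditive, so
$$\|G_n\|_q\le n2^{-k}\|G_{2^k}\|_q+\sum_{i<k}\|G_{2^i}\|_q .$$
Put $h_k=Tg_k$. Since $g_k=2^{-k}\sum_{n\ge1}s_k^{n-1}G_n$, we get
$$\|h_k\|_q\le\|g_k\|_q\le\lambda_k:=\sum_{i\le k}2^{i/2}\eps_i .$$
From $f=g_k-s_kh_k$ and $d_k=g_k-h_k\circ\tau^{-1}$ we obtain, for $I=\,]s,t]$,
\begin{equation}\label{res}
S_I(f-d_k)=h_k\circ\tau^s-h_k\circ\tau^t+2^{-k}S_Ih_k .
\end{equation}
Let $u_0=h_0$ and $u_i=h_i-h_{i-1}$. For $i\ge1$, subtraction gives
$$S_{]0,n]}(d_{i-1}-d_i)=u_i-u_i\circ\tau^n+2^{-i}S_{]0,n]}(h_i-2h_{i-1}).$$
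The left side is a martingale, and at $n=2^i$ the right side has $L^q$ norm at most $C\lambda_i$. Hence
\begin{equation}\label{dk}
\|d_i-d_{i-1}\|\le C2^{-i/2}\lambda_i .
\end{equation}
By Doob's inequality, the same identity shows that
$$b_i:=\max_{0\le n<2^i}|u_i|\circ\tau^n+2^{-i}S_{3\cdot2^i}|h_i|\qquad\mbox{satisfies}\qquad\|b_i\|_q\le C\lambda_i .$$
This bound is immediate for $i=0$.

b) {\it The remainder.} Define $k(I)$ by $2^{k(I)}\le|I|<2^{k(I)+1}$, and put $W(I)=S_I(f-d_{k(I)})$. Write $b_i(s)=b_i\circ\tau^{2^i\lfloor s2^{-i}\rfloor}$. By (\ref{res}),
$$|W(I)|\le\sum_{i\le k(I)}\big(b_i(s)+b_i(t)\big).$$
For disjoint intervals of length at least $2^i$, the values $\lfloor s2^{-i}\rfloor$ are distinct, and so are the values $\lfloor t2^{-i}\rfloor$. For intervals in $[0,n[$ they range over at most $3n2^{-i}$ integers. Minkowski's inequality therefore gives
\begin{equation}\label{chain}
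\begin{split}
\frac1n\E\,\Pi_n\{|W(I)|^q1_{\{k(I)\le K\}}\}&\le C\Big(\sum_{i\le K}2^{-i/q}\lambda_i\Big)^q\\
&\le C\Big(\sum_{i\le K}2^{\alpha i}\eps_i\Big)^q,\qquad\alpha=\frac12-\frac1q .
\end{split}
\end{equation}
Put
$$H(I)=|I|\,\frac{|W(I)|^q}{\phi(|I|)^q},\qquad\beta_K=\sup_n\frac1n\E\,\Pi_n\{H(I)1_{\{k(I)\ge K\}}\}.$$
We claim that $\beta_0<\infty$ and $\beta_K\to0$.

If $q>2$, then by (\ref{chain}) the intervals with $k(I)=k$ contribute at most
$$C\Big(\sum_{i\le k}2^{-\alpha(k-i)}\frac{\eps_i}{\sqrt{\log(i+2)}}\Big)^q .$$
This is summable in $k$, by $({\rm B}_q)$ and Young's convolution inequality.

If $q=2$, let $K_l=2^{2^l}$. The intervals with $K_{l-1}\le k(I)<K_l$ contribute at most $C2^{-l}(\eps_0+\cdots+\eps_{K_l})^2$. The sum of $1/(k\log^2k)$ over $K_l\le k<K_{l+1}$ has the order $2^{-l}$, so $({\rm B}_2)$ is equivalent to
\begin{equation}\label{B2}
\sum_l2^{-l}(\eps_0+\cdots+\eps_{K_l})^2<\infty .
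\end{equation}
This proves the claim. By (\ref{psi}) we also have, for every $t>0$,
\begin{equation}\label{rem}
\psi(W(I)/t)\le5|I|+4t^{-q}H(I).
\end{equation}

c) {\it The martingales.} Let $D_K=\sup_{k\ge K}|d_k-d|$. By (A), $d\in\M$ and $\|D_K\|\to0$. For $k\ge K$ let $M_I^k=S_I(d_k-d)/t$, with $A_I^k$ as in Lemma \ref{mart}. Then $A_I^k\le t^{-2}S_Ia$, where $a=D_K^2+\E(D_K^2|\F_{-1})$ does not depend on $k$. When $k(I)=k$,
$$\psi(M^k_I)\le|I|+ct^{-2}S_Ia+(\psi(M_I^k)-cA_I^k)^+1_{\{|M_I^k|\ge2^{k/2}\}}.$$
Apply Lemma \ref{mart} with $u=k/2$ to the last term, and sum over $k\ge K$. Together with (\ref{rem}) and convexity, this gives
$$\frac1n\E\,\Pi_n\Big\{\psi\Big(\frac{S_I(f-d)}{2t}\Big)1_{\{k(I)\ge K\}}\Big\}\le3+Ct^{-2}\|D_K\|^2+2t^{-q}\beta_K .$$
Taking $K=0$ shows that $N(f-d)<\infty$. By Lemma \ref{king} and Birkhoff's theorem, the right side bounds $\Lambda(f-d)^2/(4t^2)$ for every $K$. Letting $K\to\infty$ and then $t\to0$ gives $\Lambda(f-d)=0$.

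d) If $\eps_k\to0$, then $\lambda_k=o(2^{k/2})$. By (\ref{res}) with $2^k\le n<2^{k+1}$,
$$\|S_n(f-d)\|\le4\lambda_k+\sqrt n\,\|d_k-d\|=o(\sqrt n).$$
Finally, if $q=2$ and $\sum\eps_k<\infty$, then $({\rm B}_2)$ is clear, and (\ref{dk}) gives $\sum\|d_i-d_{i-1}\|<\infty$, hence (A).\fin

\subsection{Sharpness on the infinite torus}

In this paragraph $\tau$ is the shift on $[0,1]^\Z$. For a sequence $Y=(Y_n)_{n\ge1}$ put $|Y|_\phi=\sup_n|Y_n|/\phi(n)$. Suppose that the process $(S_nf)_n$ is the sum of a series of independent symmetric processes $Y^\iota$, converging in probability for each $n$. L\'evy's inequality \cite[Proposition 2.3]{LT}, applied first to finitely many $n$, gives
$$\PP(\sup_\iota|Y^\iota|_\phi>t)\le2\PP(|(S_nf)|_\phi>t).$$
By the Borel--Cantelli lemma,
\begin{equation}\label{levy}
\sum_\iota\PP(|Y^\iota|_\phi>t)=\infty\ \mbox{ for all }t\quad\Longrightarrow\quad\Lambda(f)=\infty .
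\end{equation}

\begin{proposition}\label{sharpB}
Let $2\le q<\infty$. Let $(a_k)$ be a sequence in $]0,1]$ with $a_{k+1}/a_k\to1$, such that the series $({\rm B}_q)$ diverges when $\eps_k$ is replaced by $a_k$. Then there is a centred $f\in L^q(\F_0)$ satisfying {\rm(A)}, with $\eps_k=O(a_k)$ and $\Lambda(f)=\infty$.
\end{proposition}

\pf Let the $\xi_l$ be independent symmetric functions of $X_0$, with $|\xi_l|=x_l$ with probability $p_l$ and $\xi_l=0$ otherwise. Let $c_l:\Z\to\R_+$ vanish outside $]-m_l,m_l[$, and let $t_l>m_l$. Put
$$f=\sum_{l\ge1}f_l,\qquad f_l=\sum_{i\ge0}\big(c_l(i-t_l)-c_l(i-1-t_l)\big)\,\xi_l\circ\tau^{-i}.$$
Then
\begin{equation}\label{spike}
S_nf=\sum_l\sum_{u\in\Z}\big(c_l(n-u)-c_l(-u)\big)\,\xi_l\circ\tau^{u-1-t_l}.
\end{equation}
For $u\ge m_l$ and $n=u$, the coefficient equals $c_l(0)$. By (\ref{levy}), $\Lambda(f)=\infty$ provided that, for every $t>0$,
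\begin{equation}\label{count}
\sum_lp_l\,\#\{u\ge m_l:\ t\phi(u)<c_l(0)x_l\}=\infty .
\end{equation}

We have $d_k=\sum_l\theta_{k,l}\xi_l$ with $\theta_{k,l}=(1-s_k)\sum_is_k^ic_l(i-t_l)$. This coefficient tends to $0$ as $k\to\infty$, and it is at most $\|c_l\|_{\ell^1}/(t_l-m_l)$. Once the other parameters are fixed, we take $t_l$ so large that $\sup_k\theta_{k,l}x_l\le2^{-l}$. Then (A) holds with $d=0$.

We use the functions $\Theta_j(i)=(1-|i|2^{-j})^+$, for which
$$\|\Theta_j(\cdot+n)-\Theta_j\|_{\ell^r}\le C2^{j/r}\min(1,n2^{-j})\qquad(r\ge1).$$

{\it Case $q=2$.} Take
$$c_l=\sum_{K_{l-1}\le j<K_l}a_j\Theta_j,\quad H_l=c_l(0),\quad m_l=2^{K_l},\quad x_l=m_l/H_l,\quad p_l=x_l^{-2}.$$
The series (\ref{B2}) diverges for $(a_k)$, so $\sum2^{-l}H_l^2=\infty$ by Young's inequality. Since $\ell(m_l^2)$ has the order $2^l$, the cardinal in (\ref{count}) is, for fixed $t$ and large $l$, at least a constant times $2^{-l}m_l^2$. So (\ref{count}) holds.

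{\it Case $q>2$.} Take
$$c_l=\Theta_l,\quad m_l=2^l,\quad x_l=y_l\,\phi(2^{l+1}),\quad2^lp_l=(2^{l/2}a_l/x_l)^q\le1,$$
where $y_l\ge1$ tends to infinity so slowly that $\sum2^lp_l=\infty$. The cardinal in (\ref{count}) is at least $2^l$ for large $l$, so (\ref{count}) holds. Rosenthal's inequality gives
$$\|S_nf_l\|_q\le C\min(1,n2^{-l})\,x_l\big((2^lp_l)^{1/2}+(2^lp_l)^{1/q}\big)\le C\min(1,n2^{-l})\,2^{l/2}a_l .$$

In both cases
$$\sum_l\|S_nf_l\|_q\le C\sum_ja_j2^{j/2}\min(1,n2^{-j}).$$
For $n=1$ this shows that the series defining $f$ converges in $L^q$. For $n=2^k$ the bound is $O(2^{k/2}a_k)$, whence $\eps_k=O(a_k)$.\fin

\noindent{\bf Example}. Carry out the construction for $q=2$ with $a_k=k^{-1}(\log k)^{-3/4}$, $k\ge2$. Now (A) and $({\rm B}_2)$ both hold, so $f\in\G^*$, while $H_l\to\infty$. Let $n_l=\lceil x_l^2\rceil$. With probability bounded below, one of the variables of (\ref{spike}) with index $l$ and $m_l\le u\le n_l$ is not zero. By L\'evy's inequality, $\PP(\max_{n\le n_l}|S_nf|\ge H_lx_l)$ is bounded below. So $\max_{k\le n}|S_kf|/\sqrt n$ is not tight.

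The conditions of Hannan and of Maxwell and Woodroofe both imply this tightness, by Doob's inequality and by \cite{PU} respectively. Hence $\G^*$ is strictly larger than the sum of these two classes.

\medskip
Convergence in $L^2$ cannot replace (A), however slowly the Maxwell--Woodroofe series diverges.

\begin{proposition}\label{sharpA}
Let $q=2$ and $0<b_k\uparrow\infty$. There is a centred $f\in L^2(\F_0)$ with $\eps_0+\cdots+\eps_k=O(b_k)$, $\|d_k\|\to0$ and $\Lambda(f)=\infty$.
\end{proposition}

\pf Extract from $X_0$ independent symmetric signs $\sigma_l$ and uniform variables $U^l$, $l\ge2$. Let $A_l$ be the event that $U^l\circ\tau^{-i}\le l^{-1/M_l}$ for $1\le i\le M_l$. It has probability $1/l$. Put $\xi_l=l^{1/4}\sigma_l1_{A_l}\in\M$, so that $\|\xi_l\|=l^{-1/4}$. With $Q_mu=m^{-1}\sum_{0\le i<m}u\circ\tau^{-i}$, let
$$f=\sum_lf_l,\qquad f_l=Q_{m_l}\xi_l-Q_{n_l}\xi_l,\qquad m_l<n_l<m_{l+1}/4 .$$
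The series converges in $L^2$, since $\|f_l\|\le2m_l^{-1/2}$.

Suppose that $m_l$ has been chosen. As $\Lambda(Q_{m_l}\sigma_l)=1$, there is $L$ such that $\max_{n\le L}|S_nQ_{m_l}\sigma_l|/\phi(n)>1/2$ with probability at least $1/2$. Choose $M_l$ so large that, with probability at least $1/(2l)$, $\tau^i\omega\in A_l$ for all $-m_l\le i\le L$. These two events are independent. Since $\|Q_n\xi_l\|\to0$, we can then choose $n_l$ so that
$$\PP\big(|(S_nf_l)|_\phi>l^{1/4}/4\big)\ge1/(8l).$$
The processes $(S_nf_l)_n$ are independent and symmetric, so $\Lambda(f)=\infty$ by (\ref{levy}).

For $\xi\in\M$ we have $\|\E(S_nQ_m\xi|\F_0)\|\le\|\xi\|\min(n,m)/\sqrt m$. Hence
$$\eps_0+\cdots+\eps_k\le C\sum_l\min\big(1,\sqrt{2^k/m_l}\big)\le C\big(1+\#\{l:m_l\le2^k\}\big).$$
This is $O(b_k)$ if the $m_l$ are chosen to grow fast enough.

Finally let $\alpha_k(m)=m^{-1}\sum_{i<m}s_k^i$. Then $d_k=\sum_l(\alpha_k(m_l)-\alpha_k(n_l))\xi_l$. These coefficients are non-negative, their sum is at most $1$, and each tends to $0$ as $k\to\infty$. Since $\|\xi_l\|\to0$, we get $\|d_k\|\to0$.\fin

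\subsection{The Wiener space}

The scaling $B_t\circ\tau=2^{-1/2}B_{2t}$, with $\F_n=\sigma(B_t,\,t\le2^n)$, is a shift with non-atomic marginal \cite{Bo}. So the Gaussian variables of Theorem \ref{main} are functionals of the Brownian path itself. After centring, the theorem applies to all the functionals which \cite{Bo} places in the Gordin class, such as H\"older functions of solutions of Lipschitz equations. By Proposition \ref{han}, it also applies to $F=\int_0^1u_t\,dB_t$, with $u$ adapted, as soon as
$$\sum_{k\ge0}\Big(\int_{2^{-k-1}}^{2^{-k}}\E|u_t|^2dt\Big)^{1/2}<\infty .$$

\noindent{\bf Example}. Let $\xi=\int_{1/2}^1u_t\,dB_t\ne0$, with $u$ bounded and adapted. For $0<b\le1$ let
$$F=\sum_{i\ge2}\frac{\cos(\log i)}{i(\log i)^b}\,\xi\circ\tau^{-i}.$$
The series of coefficients converges, but not absolutely. So (A) holds and Hannan's condition fails. Its tails are
$$R_i=-\frac{\sin(\log i)}{(\log i)^b}+O\big((\log i)^{-b-1}\big).$$
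We have $G_n=\sum_{i\ge0}(R_i-R_{i+n})\,\xi\circ\tau^{-i}$, and $\sum_i(R_i-R_{i+n})^2$ has the exact order $n(\log n)^{-2b}$. By Burkholder's inequality, $\eps_k$ has the order $k^{-b}$ for every $q\ge2$. Thus the Maxwell--Woodroofe condition fails too. But $({\rm B}_q)$ holds for $q>\max(2,1/b)$, and so $F\in\G^*$.

\end{document}
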